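\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand\a{\alpha}
\renewcommand\d{\delta}
\renewcommand\th{\theta}
\newcommand\s{\sigma}
\newcommand\BA{\mathbf A}
\newcommand\BB{\mathbf B}
\newcommand\BF{\mathbf F}
\newcommand\BN{\mathbf N}
\newcommand\BQ{\mathbf Q}
\newcommand\BU{\mathbf U}
\newcommand\BV{\mathbf V}
\newcommand\BZ{\mathbf Z}
\newcommand\Bc{\mathbf c}
\newcommand\Bd{\mathbf d}
\newcommand\Bh{\mathbf h}
\newcommand\CF{\mathcal F}
\newcommand\CI{\mathcal I}
\newcommand\CL{\mathcal L}
\newcommand\iv{^{-1}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ul{\underline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Diagram automorphisms and Gram matrices}
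\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\s$ be an admissible automorphism of prime order $p$ of a simply laced
Dynkin diagram. Shoji and Zhou showed that the negative part of the quantum group
of the folded diagram, reduced modulo $p$, is isomorphic to a quotient of the
$\s$-fixed part of the original one. We give a short proof of their theorem, in which
the isomorphism comes from a comparison of two Gram matrices. No Serre relation
has to be checked, canonical bases are not used, and the integrality hypotheses
are removed. We then recover the bijection of canonical bases, and the
corresponding results in the affine case.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

\para{0.1.}
Let $X$ be a simply laced Dynkin diagram, not necessarily connected, with vertex
set $I$. Let $\s$ be an automorphism of $X$ of prime order $p$ which is admissible,
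that is, no edge joins two vertices of one orbit. The set $\ul I$ of orbits is the
vertex set of the folded diagram $\ul X$. We write $\BU_q^-$ and $\ul\BU_q^-$ for the
negative parts of the two quantum groups, and ${}_{\BA}\BU_q^-$,
${}_{\BA}\ul\BU_q^-$ for their integral forms over $\BA=\BZ[q,q\iv]$.
By geometric methods, Lusztig [L3, 14.4.9] matched the canonical basis $\ul\BB$ of
$\ul\BU_q^-$ with the $\s$-fixed part $\BB^{\s}$ of the canonical basis of $\BU_q^-$.

Shoji and Zhou [SZ1] discovered that, modulo $p$, this bijection comes from an
isomorphism of algebras. Put $\BF=\BZ/p\BZ$, $\BA'=\BF[q,q\iv]$ and
$N=1+\s+\dots+\s^{p-1}$, and define
\[
{}_{\BA'}\ul\BU_q^-={}_{\BA}\ul\BU_q^-/p\,{}_{\BA}\ul\BU_q^-,
\qquad
\BV_q=({}_{\BA}\BU_q^-)^{\s}/N({}_{\BA}\BU_q^-).
\]
Since $N(x)=px$ for $\s$-fixed $x$, the ring $\BV_q$ is an $\BA'$-algebra, and it is the
one denoted by $\BV_q$ in [SZ1]. Let $\pi$ be the projection onto $\BV_q$, and put
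$\wt f_{\eta}^{(n)}=\prod_{i\in\eta}f_i^{(n)}$ for $\eta\in\ul I$.

\begin{thm}
\begin{enumerate}
\item
Every PBW-basis of $\ul\BU_q^-$ is an $\BA$-basis of ${}_{\BA}\ul\BU_q^-$, and
likewise for $\BU_q^-$.
\item
There is an isomorphism of $\BA'$-algebras
$\Phi:{}_{\BA'}\ul\BU_q^-\to\BV_q$ such that
$\Phi(\ul f_{\eta}^{(n)})=\pi(\wt f_{\eta}^{(n)})$ for all $\eta\in\ul I$, $n\in\BN$.
\end{enumerate}
\end{thm}

This is the main theorem [SZ1, Thm.~0.4]. There $p$ is 2 or 3, and it is assumed that (i)
holds for $\BU_q^-$ and that the PBW-bases of $\ul\BU_q^-$ lie in
${}_{\BA}\ul\BU_q^-$. We need neither assumption.

\para{0.3.}
In [SZ1] the map $\Phi$ is constructed by checking the Serre relations in $\BV_q$
for each folding of rank 2. Its bijectivity is obtained by computing the images of
all root vectors in rank 2. For $G_2$, both steps are long calculations in type
$D_4$. Further affine cases are treated in [SZ2]. Later Ma, Shoji and Zhou [MSZ]
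replaced the first step by a uniform combinatorial calculation, and extended (ii) to
Kac--Moody type. Their proof presupposes the canonical basis of $\BU_q^-$, and uses
Tanisaki's character formula in positive characteristic. Statement (i) goes back to
Lusztig [L1], who worked with commutation relations in rank 2; see
[SZ3, Remarks 1.6] for its history.

\para{0.4.}
Our proof of (ii) is as follows. Monomials in the $\ul f_{\eta}$ have the same inner
products, modulo $p$, as the corresponding monomials in the $\wt f_{\eta}$.
Express each PBW element of $\ul\BU_q^-$ through the $\ul f_{\eta}^{(n)}$,
substitute $\wt f_{\eta}^{(n)}$, and expand the result in the PBW-basis of $\BV_q$.
In each weight this gives a square matrix $M$ over $\BA'$. The two PBW-bases
have the same invertible Gram matrix $G$. Therefore
\[
M\,G\;{}^t\!M=G,\qquad\text{and so}\qquad \det M=\pm1 .
\]
The existence, injectivity and surjectivity of $\Phi$ all follow from this
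equation. We prove (i) beforehand, by a short induction, since reduction modulo
$p$ cannot detect a coefficient such as $p/(1-q)$. The only inputs are the
textbook properties of $\BU_q$ and its PBW-bases over $\BQ(q)$ listed in 1.1 and 1.2.

The compatibility of $\Phi$ with inner products is already used in [MSZ], to prove
injectivity after $\Phi$ has been constructed. The point here is that it also
yields the construction and the surjectivity. Our proof of (i) combines
Kashiwara's observation [K] that the decomposition along $\ker r_i$ is integral
with Lusztig's use of the braid group action on the integral form [L3, 41.1];
compare also [BN, Lemma 3.39]. Discarding free orbits modulo $p$, as in (2.2.2),
is the familiar mechanism of the Brauer homomorphism.

The proof of Theorem 0.2 ends with 2.5. The rest of the paper
recovers the other results of [SZ1], beginning with the following one
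([SZ1, 0.5, 0.10, 1.14, 1.24]). The notation is explained in 2.4 and 2.7.

\begin{thm}
Let $\ul\Bh$ be a reduced sequence for the longest element of the Weyl group of
$\ul X$, and $\Bh$ its unfolding. Then
\[
\Phi(L(\Bc,\ul\Bh))=\pi(L(\wt\Bc,\Bh)),\qquad
\Phi(b(\Bc,\ul\Bh))=\pi(b(\wt\Bc,\Bh)).
\]
Thus $\Phi\iv\pi$ induces a bijection $\BB^{\s}\to\ul\BB$, and corresponding
coefficients of the canonical bases in the PBW-bases are congruent modulo $p$.
The basis $\ul\BB$ is independent of $\ul\Bh$ up to signs, and
is independent of $\ul\Bh$ if $p$ is odd.
\end{thm}

The affine analogue [SZ1, Thm.~0.7] is proved in Section 3, using the
PBW-bases of Beck and Nakajima [BN]. We do not treat the general Kac--Moody case
of [MSZ].

\section{PBW-bases and the integral form}

\para{1.1.}
In this section $X=(I,(\ ,\ ))$ is any Cartan datum, with simple roots $\a_i$ and
Cartan matrix $(a_{ij})$. Put $q_i=q^{(\a_i,\a_i)/2}$. The $\BQ(q)$-algebra $\BU_q$
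is generated by $e_i,f_i$ and commuting elements $K_i^{\pm1}$, subject to the
quantum Serre relations and
\[
K_ie_j=q^{(\a_i,\a_j)}e_jK_i,\quad K_if_j=q^{-(\a_i,\a_j)}f_jK_i,\quad
e_if_j-f_je_i=\d_{ij}\frac{K_i-K_i\iv}{q_i-q_i\iv}.
\]
Put $f_i^{(n)}=f_i^n/[n]^!_{q_i}$, and similarly for $e_i$. Let ${}_{\BA}\BU_q^-$ be the
$\BA$-algebra generated by the $f_i^{(n)}$, and ${}_{\BA}\BU_q$ the one generated by
the $e_i^{(n)},f_i^{(n)},K_i^{\pm1}$. We grade $\BU_q^-$ by giving $f_i$ the weight
$\a_i$, and write $|x|$ for the weight of $x$.

By [L3, 1.2], with $v=q\iv$, there are linear operators $r_i$ and a symmetric
bilinear form on $\BU_q^-$ such that $(1,1)=1$, distinct weight spaces are orthogonal,
and
\begin{align*}
\tag{1.1.1}
&r_i(f_j)=\d_{ij},\qquad r_i(xy)=r_i(x)y+q^{-(\a_i,|x|)}x\,r_i(y),\\
\tag{1.1.2}
&(f_ix,y)=(1-q_i^2)\iv(x,r_i(y)).
\end{align*}
We have $r_i(f_i^{(n)})=q_i^{1-n}f_i^{(n-1)}$, so $r_i$ preserves ${}_{\BA}\BU_q^-$.

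\para{1.2.}
Let $T_i$ be the automorphism $T''_{i,1}$ of $\BU_q$ in [L3, 37.1.3]. It satisfies
$T_i(K_j)=K_jK_i^{-a_{ij}}$ and
\begin{equation*}
\tag{1.2.1}
T_i(f_i)=-K_i\iv e_i,\qquad
T_i(f_j^{(n)})=\sum_{a+b=-na_{ij}}(-q_i)^af_i^{(a)}f_j^{(n)}f_i^{(b)}\quad(j\ne i).
\end{equation*}
It commutes with the anti-automorphism $\Omega$ which exchanges $e_j$ with $f_j$ and
inverts $K_j$ and $q$. Also $T_i\iv=*\,T_i\,*$, where $*$ is the linear
anti-automorphism which fixes $e_j,f_j$ and inverts $K_j$. Hence $T_i^{\pm1}$
preserves ${}_{\BA}\BU_q$.

We call $\Bh=(i_1,\dots,i_m)$ reduced if $s_{i_1}\cdots s_{i_m}$ is a reduced
expression. For such $\Bh$ and $\Bc\in\BN^m$, put
\[
L(\Bc,\Bh)=f_{i_1}^{(c_1)}\,T_{i_1}(f_{i_2}^{(c_2)})\cdots
T_{i_1}\cdots T_{i_{m-1}}(f_{i_m}^{(c_m)}).
\]
We use the following facts, none of which depends on canonical bases.

\smallskip\noindent
(1.2.2) \ If $u$ and $T_i\iv(u)$ both lie in $\BU_q^-$, then $r_i(u)=0$
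([L3, 38.1.6]).

\smallskip\noindent
(1.2.3) \ The $L(\Bc,\Bh)$ lie in $\BU_q^-$. If $X$ is of finite type and $\Bh$
represents the longest element, they form a $\BQ(q)$-basis, the PBW-basis
([L3, 40.1, 40.2]).

\smallskip\noindent
(1.2.4) \ $(L(\Bc,\Bh),L(\Bd,\Bh))=\d_{\Bc\Bd}
\prod_{k=1}^m\prod_{s=1}^{c_k}(1-q_{i_k}^{2s})\iv$ \ ([L3, 38.2.3, 1.4.4]).

\begin{lem}
${}_{\BA}\BU_q\cap\BU_q^-={}_{\BA}\BU_q^-$.
\end{lem}

\begin{proof}
Consider the Verma module generated by $v$ with $e_iv=0$, $K_iv=v$. The element
$e_i^{(n)}$ commutes with $f_j$ for $j\neq i$, and $e_i^{(n)}f_i^{(m)}$ acts on a
weight vector as an $\BA$-combination of the $f_i^{(m-t)}e_i^{(n-t)}$
([L3, 3.1.9]). So ${}_{\BA}\BU_q^-v$ is stable under ${}_{\BA}\BU_q$. The lemma
follows, because $x\mapsto xv$ is injective on $\BU_q^-$.
\end{proof}

In finite type the next lemma is needed only for scalars $y_{\Bc}$.

\begin{lem}
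Let $\Bh=(i_1,\dots,i_m)$ be reduced. Suppose that a finite sum
$x=\sum_{\Bc}L(\Bc,\Bh)y_{\Bc}$ lies in ${}_{\BA}\BU_q^-$, and that
$T_{i_k}\iv\cdots T_{i_1}\iv(y_{\Bc})\in\BU_q^-$ for $0\le k\le m$. Then every
$y_{\Bc}$ lies in ${}_{\BA}\BU_q^-$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Put $i=i_1$ and
$\Bh'=(i_2,\dots,i_m)$. Collecting terms according to $c_1$, we get
\[
x=\sum_nf_i^{(n)}u_n,\qquad
T_i\iv(u_n)=\sum_{\Bc'}L(\Bc',\Bh')\,T_i\iv(y_{(n,\Bc')}).
\]
Both $u_n$ and $T_i\iv(u_n)$ lie in $\BU_q^-$, so $r_i(u_n)=0$ by (1.2.2). If $n$ is
the largest index with $u_n\ne0$, then $r_i^n(x)=q_i^{-n(n-1)/2}u_n$, whence
$u_n\in{}_{\BA}\BU_q^-$. Subtracting $f_i^{(n)}u_n$ and repeating, we find that all
$u_n$ lie in ${}_{\BA}\BU_q^-$. By Lemma 1.3 so do all $T_i\iv(u_n)$. By induction so
do all $T_i\iv(y_{\Bc})$, and by Lemma 1.3 again so do all $y_{\Bc}$.
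\end{proof}

\begin{prop}
If $X$ is of finite type, every PBW-basis is an $\BA$-basis of ${}_{\BA}\BU_q^-$.
\end{prop}

\begin{proof}
Each $L(\Bc,\Bh)$ lies in ${}_{\BA}\BU_q\cap\BU_q^-={}_{\BA}\BU_q^-$. By Lemma 1.4,
the coordinates of an element of ${}_{\BA}\BU_q^-$ lie in
$\BQ(q)\cap{}_{\BA}\BU_q^-=\BA$.
\end{proof}

This proves Theorem 0.2 (i).

\section{The isomorphism $\Phi$ and canonical bases}

\para{2.1.}
From now on $X$ is simply laced, with $(\a_i,\a_i)=2$, and $\s$ is admissible of
prime order $p$. The datum $\ul X$ is obtained by restricting the form to the span of
the elements $\a_{\eta}=\sum_{i\in\eta}\a_i$ $(\eta\in\ul I)$. Thus
\[
|\eta|\in\{1,p\},\qquad q_{\eta}=q^{|\eta|},\qquad
a_{\eta\eta'}=(\a_i,\a_{\eta'})\quad(i\in\eta).
\]
Objects attached to $\ul X$ are underlined. On $\BU_q$ the automorphism $\s$
permutes the generators, it satisfies $\s T_i=T_{\s(i)}\s$, and it preserves the form
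on $\BU_q^-$. For distinct $i,j\in\eta$, the elements $e_i,f_i,K_i$ commute with
$e_j,f_j,K_j$ and are fixed by $T_j$. Moreover $T_iT_j=T_jT_i$, and induction from
(1.1.1) gives $r_ir_j=r_jr_i$. So the products
$\wt e_{\eta},\wt f_{\eta},\wt K_{\eta},\wt T_{\eta},\wt r_{\eta}$ of the
$e_i,f_i,K_i,T_i,r_i$ over $i\in\eta$ are well defined and $\s$-invariant.

\para{2.2.}
Let $R\subset\BQ(q)$ be the localization of $\BA$ at the prime ideal $p\BA$. Its
residue field is $\Bbbk=\BF(q)$. The elements $[n]_{q_i}$ and $1-q^{2n}$ $(n>0)$ are
units of $R$, and
\begin{equation*}
\tag{2.2.1}
a(q)^{|\eta|}\equiv a(q_{\eta})\pmod{pR}\qquad(a\in R).
\end{equation*}
Let ${}_R\BU_q^-$ and ${}_R\ul\BU_q^-$ be the $R$-algebras generated by the $f_i$ and
by the $\ul f_{\eta}$. They contain the integral forms, and the bilinear forms take
values in $R$ on them.

If $\s$ acts on a ring $C$, then $N(C)$ is an ideal of $C^{\s}$ containing $pC^{\s}$.
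We write $\equiv$ for congruence modulo $N(C)$. If $\s$ acts on a finite set $S$ with
$\s^p=1$, and $\s(x_s)=x_{\s(s)}$, then a free orbit contributes an element of $N(C)$
to $\sum x_s$. Hence
\begin{equation*}
\tag{2.2.2}
\sum_{s\in S}x_s\equiv\sum_{s\in S^{\s}}x_s .
\end{equation*}
Put
\[
{}_{\Bbbk}\ul\BU_q^-={}_R\ul\BU_q^-/p\,{}_R\ul\BU_q^-,\qquad
{}_{\Bbbk}\BV_q=({}_R\BU_q^-)^{\s}/N({}_R\BU_q^-).
\]
Both algebras inherit $\Bbbk$-valued forms, since $(N(x),y)=p(x,y)$ for $\s$-fixed $y$.

Let $\CF$ be the free associative $R$-algebra on symbols $\th_{\eta}$
$(\eta\in\ul I)$. Define homomorphisms
\[
\ul\phi:\CF\to{}_R\ul\BU_q^-,\quad\th_{\eta}\mapsto\ul f_{\eta},
\qquad\qquad
\phi:\CF\to({}_R\BU_q^-)^{\s},\quad\th_{\eta}\mapsto\wt f_{\eta}.
\]

\begin{lem}
$(\phi(z),\phi(z'))\equiv(\ul\phi(z),\ul\phi(z'))\pmod{pR}$ for all $z,z'\in\CF$.
\end{lem}

\begin{proof}
For $\s$-fixed $y\in{}_R\BU_q^-$ we claim that
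\begin{equation*}
\tag{2.3.1}
\wt r_{\eta}(\wt f_{\eta'}y)\equiv
\d_{\eta\eta'}\,y+q^{-(\a_{\eta},\a_{\eta'})}\wt f_{\eta'}\,\wt r_{\eta}(y).
\end{equation*}
If $\eta\ne\eta'$, this is an equality by (1.1.1). If $\eta=\eta'$, then by (1.1.1)
the left hand side is
\[
\sum_{Y\subset\eta}q^{-2|Y|}\Bigl(\prod_{i\in Y}f_i\Bigr)
\Bigl(\prod_{i\in Y}r_i\Bigr)(y).
\]
The only $\s$-stable subsets $Y$ are $\emptyset$ and $\eta$, so (2.2.2) gives (2.3.1).

Let $\partial_{\eta}$ be the operator on $\CF$ defined by the rule (1.1.1) for $\ul X$.
Then $\ul r_{\eta}\ul\phi(z')=\ul\phi(\partial_{\eta}z')$, and (2.3.1) gives
$\wt r_{\eta}\phi(z')\equiv\phi(\partial_{\eta}z')$ by induction on the degree of $z'$.
Hence, by (1.1.2) and (2.2.1),
\begin{align*}
(\phi(\th_{\eta}z),\phi(z'))&\equiv
(1-q_{\eta}^2)\iv(\phi(z),\phi(\partial_{\eta}z'))\pmod{pR},\\
(\ul\phi(\th_{\eta}z),\ul\phi(z'))&=
(1-q_{\eta}^2)\iv(\ul\phi(z),\ul\phi(\partial_{\eta}z')).
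\end{align*}
The lemma is clear for $z=1$, and follows by induction on the degree of $z$.
\end{proof}

\para{2.4.}
Let $\ul\Bh=(\eta_1,\dots,\eta_m)$ be reduced for $\ul X$. Its \emph{unfolding} $\Bh$ is
obtained by replacing each $\eta_k$ by the list of its elements. The product
$w_{\eta}=\prod_{i\in\eta}s_i$ commutes with $\s$, and acts on the span of the
$\a_{\eta'}$ as $\ul s_{\eta}$. So the roots
$w_{\eta_1}\cdots w_{\eta_{k-1}}(\a_i)$ $(i\in\eta_k)$ are conjugate under $\s$, and
their sum is positive. They are therefore all positive, and $\Bh$ is reduced.
Indexing exponents by the pairs $(k,i)$ with $i\in\eta_k$, we have
\begin{equation*}
\tag{2.4.1}
L(\Bd,\Bh)=\prod_{k=1}^m\wt T_{\eta_1}\cdots\wt T_{\eta_{k-1}}
\Bigl(\prod_{i\in\eta_k}f_i^{(d_{k,i})}\Bigr).
\end{equation*}
Thus $\s$ permutes these elements. The fixed ones are the $L(\wt\Bc,\Bh)$ with
$\Bc\in\BN^m$, where $\wt c_{k,i}=c_k$, and $L(\wt\Bc,\Bh)$ has the same weight as
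$L(\Bc,\ul\Bh)$.

In the rest of this section $X$ is of finite type, and $\ul\Bh$ represents the
longest element. Then so does $\Bh$, since $w_{\eta_1}\cdots w_{\eta_m}$ makes every
$\a_{\eta}$, hence every $\a_i$, negative. Put
\[
\ul L(\Bc)=L(\Bc,\ul\Bh),\qquad E(\Bc)=\pi(L(\wt\Bc,\Bh)).
\]
By Proposition 1.5, the $\ul L(\Bc)$ form an $\BA'$-basis of ${}_{\BA'}\ul\BU_q^-$ and a
$\Bbbk$-basis of ${}_{\Bbbk}\ul\BU_q^-$. As ${}_{\BA}\BU_q^-$ has a basis permuted by
$\s$, the $E(\Bc)$ form an $\BA'$-basis of $\BV_q$ and a $\Bbbk$-basis of
${}_{\Bbbk}\BV_q$. In particular ${}_{\BA'}\ul\BU_q^-\subset{}_{\Bbbk}\ul\BU_q^-$ and
$\BV_q\subset{}_{\Bbbk}\BV_q$. By (1.2.4) and (2.2.1), we have in $\Bbbk$
\begin{equation*}
\tag{2.4.2}
(E(\Bc),E(\Bd))=\d_{\Bc\Bd}\prod_{k=1}^m\prod_{s=1}^{c_k}(1-q^{2s})^{-|\eta_k|}
=(\ul L(\Bc),\ul L(\Bd)).
\end{equation*}

\para{2.5.}
We prove Theorem 0.2 (ii). Regard $\ul\phi$ and $\phi$ as maps into
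${}_{\Bbbk}\ul\BU_q^-$ and ${}_{\Bbbk}\BV_q$. Put
$\th_{\eta}^{(n)}=\th_{\eta}^n/[n]^!_{q_{\eta}}$. By (2.2.1),
\begin{equation*}
\tag{2.5.1}
\ul\phi(\th_{\eta}^{(n)})=\ul f_{\eta}^{(n)},\qquad
\phi(\th_{\eta}^{(n)})=\pi(\wt f_{\eta}^{(n)}).
\end{equation*}
Since $\ul L(\Bc)\in{}_{\BA}\ul\BU_q^-$, we can choose a homogeneous element $z_{\Bc}$
in the $\BA$-algebra generated by the $\th_{\eta}^{(n)}$ with
$\ul\phi(z_{\Bc})=\ul L(\Bc)$. Then $\phi(z_{\Bc})\in\BV_q$ by (2.5.1). Define a
$\Bbbk$-linear map $\Phi:{}_{\Bbbk}\ul\BU_q^-\to{}_{\Bbbk}\BV_q$ by
\[
\Phi(\ul L(\Bc))=\phi(z_{\Bc})=\sum_{\Bd}m_{\Bc\Bd}E(\Bd),
\qquad m_{\Bc\Bd}\in\BA'.
\]
By Lemma 2.3, $\Phi$ preserves the forms. Fix a weight. Let $M=(m_{\Bc\Bd})$ be the
corresponding square matrix, and $G$ the common Gram matrix (2.4.2). Then
$MG\,{}^t\!M=G$ and $\det G\ne0$, so $\det M=\pm1$. Hence $M$ is invertible over
$\BA'$. Thus $\Phi$ is bijective, and maps ${}_{\BA'}\ul\BU_q^-$ onto $\BV_q$.

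For any $z\in\CF$ and any $\Bc$, Lemma 2.3 gives
\[
(\phi(z),\phi(z_{\Bc}))=(\ul\phi(z),\ul L(\Bc))
=(\Phi\ul\phi(z),\phi(z_{\Bc})).
\]
The $\phi(z_{\Bc})$ span ${}_{\Bbbk}\BV_q$, on which the form is non-degenerate. So
$\phi=\Phi\ul\phi$. Since $\ul\phi$ is a surjective homomorphism, $\Phi$ is a
homomorphism of algebras, and $\Phi(\ul f_{\eta}^{(n)})=\pi(\wt f_{\eta}^{(n)})$ by
(2.5.1). Theorem 0.2 is proved. \qed

\medskip
To pass to canonical bases, we need to know that $M$ is the identity matrix.

\begin{prop}
$\Phi(L(\Bc,\ul\Bh))=\pi(L(\wt\Bc,\Bh))$ for all $\Bc$.
\end{prop}

We postpone the proof to Section 4, and deduce Theorem 0.5.

\para{2.7.}
Recall the algebraic definition of the canonical basis ([L2]; see [SZ3, 1.5] for
general finite type). The bar involution, given by $q\mapsto q\iv$ and $f_i\mapsto f_i$,
is unitriangular in a PBW-basis, with entries in $\BA$ by Proposition 1.5. Let
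$\CL$ be the $\BZ[q]$-span of that basis. By [L3, 24.2.1] there is a unique
bar-invariant element $b(\Bd,\Bh)\in L(\Bd,\Bh)+q\CL$, and these elements form a
$\BZ[q]$-basis $\BB$ of $\CL$. For simply laced $X$ it does not depend on $\Bh$ ([L2]).
In the same way we have $\ul\BB=\{b(\Bc,\ul\Bh)\}$.

By uniqueness, $\s$ permutes the $b(\Bd,\Bh)$ as it permutes the $L(\Bd,\Bh)$. So
$\BB^{\s}=\{b(\wt\Bc,\Bh)\}$. The bar involution descends to $\BV_q$ and commutes with
$\Phi$, as one sees on generators. By Proposition 2.6, the bar-invariant element
$\pi(b(\wt\Bc,\Bh))-\Phi(b(\Bc,\ul\Bh))$ lies in
\[
\sum_{\Bd}q\BF[q]\,E(\Bd)=\sum_{\Bd}q\BF[q]\,\Phi(b(\Bd,\ul\Bh)).
\]
Its coordinates in the basis $\Phi(\ul\BB)$ are bar-invariant and lie in $q\BF[q]$, so
they vanish. This proves the second formula of Theorem 0.5. Expanding it in the
$E(\Bd)$ gives the congruences.

For the last assertion we argue as in [L3, 14.2] and [SZ1, 1.23]. Let $b'$ belong to the
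basis attached to another sequence, and write $b'=\sum_{b\in\ul\BB}a_bb$ with
bar-invariant $a_b\in\BA$. By (1.2.4), $(b',b')\in1+q\BZ[[q]]$, and $\ul\BB$ is
orthonormal modulo $q\BZ[[q]]$. The term of lowest order in $(b',b')$ shows that
$a_b\in\BZ[q]$. Hence $a_b\in\BZ$ and $\sum a_b^2=1$, that is, $b'=\pm b$ for some $b$.
Both $\Phi(b')$ and $\Phi(b)$ belong to the basis $\pi(\BB^{\s})$, so the sign is $+$
if $p$ is odd. Theorem 0.5 is proved. \qed

\section{The affine case}

\para{3.1.}
Let $X$ be of type $A^{(1)}_{2n+1}$ $(n\ge1)$, $D_n^{(1)}$ or $E_6^{(1)}$, and assume
that $\s$ fixes the vertex $0$. Then $\ul X$ is of type $D^{(2)}_{n+2}$,
$A^{(2)}_{2n-3}$, $E_6^{(2)}$ or $D_4^{(3)}$, and has the same null root $\d$. We recall
the construction of [BN, \S3], transported by $E_i\mapsto f_i$, $q\mapsto q\iv$.
Until the end of the proof of Proposition 3.2, the notation refers to either of $X$
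and $\ul X$.

Put $I_0=I-\{0\}$ and $d_i=(\a_i,\a_i)/2$. Let $\xi$ be the translation
$\a_i\mapsto\a_i-d_i\d$ $(i\in I_0)$. Choose a reduced expression
$\xi=s_{i_1}\cdots s_{i_l}\tau$, where $\tau$ is a diagram automorphism, and define
$i_k$ for all $k\in\BZ$ by $i_{k+l}=\tau(i_k)$. Define $T^{[m]}$ for $m\in\BZ$ by
$T^{[0]}=1$ and $T^{[m]}=T_{i_m}T^{[m-1]}$. The PBW elements with shift $m$ are
\[
L_+\cdot T^{[m]}(S)\cdot L_-,
\]
where $L_+=L(\Bc_+,(i_m,i_{m-1},\dots))$ and
$L_-=L(\Bc_-,(i_{m+1},i_{m+2},\dots))^*$ with finitely supported $\Bc_{\pm}$, and
$S=\prod_{i\in I_0}S_{i,\rho(i)}$ with partitions $\rho(i)$. The $S_{i,\rho}$ are Schur
functions in commuting imaginary root vectors, so the $\BA$-span $\Lambda$ of the
elements $S$ is a ring. We use the following known facts.

\smallskip\noindent
(3.1.1) \ For each $m$ the PBW elements lie in ${}_{\BA}\BU_q^-$ and form a
$\BQ(q)$-basis of $\BU_q^-$, which is orthonormal modulo $q\BZ[[q]]$. The bar involution
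is unitriangular in it, over $\BQ(q)$ ([BN, Thm.~3.13 (i), Prop.~3.16, Prop.~3.36]).

\smallskip\noindent
(3.1.2) \ For $m=0$, the $\BQ(q)$-spans $\BU(\pm)$ of the $L_{\pm}$ are subalgebras.
The root vectors $f_{\beta}$ in $L_+$ (resp.\ $L_-$) are indexed by the positive real
roots $\beta$ which are congruent modulo $\d$ to a positive (resp.\ negative) root of
the subdiagram $I_0$ ([BN, \S3]).

\smallskip\noindent
(3.1.3) \ For $i\in I_0$ there is a ring homomorphism
$h_i:\BU_q^-(A_1^{(1)})\to\BU_q^-$ with $q\mapsto q_i$,
$f_{k\d\pm\a_1}\mapsto f_{kd_i\d\pm\a_i}$ and $S_{1,\rho}\mapsto S_{i,\rho}$ (the
vertex subalgebras of [BN, \S3]). In the simply laced case, the images of $h_i$ and $h_j$
commute if $(\a_i,\a_j)=0$, by the Drinfeld relations ([B]).

\smallskip\noindent
(3.1.4) \ In type $A_1^{(1)}$, the PBW elements with $m=0$ form an $\BA$-basis of
${}_{\BA}\BU_q^-$ ([BCP, Thm.~2]).

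\smallskip
In twisted type, the next statement is derived in [BN] from the global crystal basis.
We reduce it to (3.1.4) instead.

\begin{prop}
For $X$ and for $\ul X$, and for every $m$, the PBW elements form an $\BA$-basis of the
integral form.
\end{prop}

\begin{proof}
We use induction on the height of the weight. Write a homogeneous
$x\in{}_{\BA}\BU_q^-$ as $\sum L_+T^{[m]}(y)L_-$, where the elements
$y\in\BQ(q)\Lambda$ depend on $\Bc_{\pm}$. Apply Lemma 1.4 to remove the $L_+$, and
again, after applying $*$, to remove the $L_-$. Its hypothesis holds because the PBW
elements of all shifts lie in $\BU_q^-$. Together with Lemma 1.3, this shows that each
$y$ lies in ${}_{\BA}\BU_q^-$. It remains to show that $y\in\Lambda$, and we may assume
that $|y|\ne0$.

Take $m=0$ from now on, and let $\CI$ be the $\BQ(q)$-span of the PBW elements with
$L_+\ne1$ or $L_-\ne1$. By (3.1.2), $\CI$ contains $u\BU_q^-$ and $\BU_q^-u'$ whenever
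$u\in\BU(+)$ and $u'\in\BU(-)$ have non-zero weight. As $\CI\cap\BQ(q)\Lambda=0$, it
suffices to show that $y\in\Lambda+\CI$. By induction, $y$ is an $\BA$-combination of
elements $z=L_+SL_-f_i^{(a)}$ with $a>0$ and $|z|\in\BZ\d$.

If $L_+\ne1$, then $z\in\CI$. The same holds if $i=0$, since $f_0\in\BU(-)$. Otherwise
$|L_-|\equiv-a\a_i$ modulo $\d$, so by (3.1.2) only the roots $kd_i\d-\a_i$ occur in
$L_-$. Hence $L_-f_i^{(a)}$ is the image under $h_i$ of an integral element. By
(3.1.4) it is an $\BA$-combination of products $uS_{i,\rho}u'$ with $u\in\BU(+)$ and
$u'\in\BU(-)$. For reasons of weight, either $u=u'=1$ or $|u'|\ne0$. Multiplying by $S$
on the left, we obtain $z\in\Lambda+\CI$.
\end{proof}

By (3.1.1) and Proposition 3.2, the bases $\BB$ and $\ul\BB$ can be defined as in 2.7. We
take $m=0$.

\begin{thm}
Theorem {\rm 0.2 (ii)} holds for these $X$ and $\s$. For compatible choices of the
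sequences, $\Phi\iv\pi$ maps the $\s$-fixed PBW elements bijectively onto the PBW-basis
for $\ul X$, and $\BB^{\s}$ bijectively onto $\ul\BB$.
\end{thm}

\begin{proof}
The translation $\xi$ commutes with $\s$ and restricts to
$\ul\xi=\ul s_{\eta_1}\cdots\ul s_{\eta_l}\ul\tau$. As in 2.4,
$(w_{\eta_1}\cdots w_{\eta_l})\iv\xi$ keeps all $\a_i$ positive, so it is a diagram
automorphism lifting $\ul\tau$. We may therefore take the sequence for $X$ to be the
unfolding of that for $\ul X$. Then $\s(f_{\beta})=f_{\s(\beta)}$, and hence
$\s h_i=h_{\s(i)}$. So $\s$ permutes the PBW-basis. The fixed elements are those whose
exponents and partitions are constant on orbits, and they correspond to the PBW
elements for $\ul X$, with the same weights.

In each weight, the two Gram matrices have determinants in $1+q\BZ[[q]]$, so they are
invertible over $\Bbbk$. The matrix $M$ of 2.5 is then invertible over $\Bbbk$, and the
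argument there gives an algebra isomorphism
$\Phi:{}_{\Bbbk}\ul\BU_q^-\to{}_{\Bbbk}\BV_q$ with
$\Phi(\ul f_{\eta}^{(n)})=\pi(\wt f_{\eta}^{(n)})$. By (4.3.1) below, $\Phi$ matches the
factors $L_{\pm}$ on the two sides. In particular,
$\Phi(\ul f_{|\eta|\d-\a_{\eta}})=\pi(\prod_{i\in\eta}f_{\d-\a_i})$ for
$\eta\subset I_0$.

For the imaginary factors (cf.\ [SZ1, Lemma 2.15]), consider the two maps
\[
x\mapsto\Phi(\ul h_{\eta}(x)),\qquad
x\mapsto\pi\Bigl(\prod_{i\in\eta}h_i(x)\Bigr)
\]
on ${}_R\BU_q^-(A_1^{(1)})$. Both are ring homomorphisms; the second is multiplicative
by (3.1.3) and additive by (2.2.2). They agree on $R$ by (2.2.1), and on the two
generators by the above. So they are equal, and
$\Phi(\ul S_{\eta,\rho})=\pi(\prod_{i\in\eta}S_{i,\rho})$.

Thus $\Phi$ matches the PBW-bases. By Proposition 3.2 it maps ${}_{\BA'}\ul\BU_q^-$
isomorphically onto $\BV_q$, and the argument of 2.7 gives
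$\Phi(\ul\BB)=\pi(\BB^{\s})$.
\end{proof}

\section{The proof of Proposition 2.6}

\para{4.1.}
We extend $\Phi$ to the whole quantum group, where its compatibility with the braid group
can be checked on generators. The type of $X$ plays no role. We use only that
$\ul f_{\eta}\mapsto\pi(\wt f_{\eta})$ defines a homomorphism
$\Phi:{}_R\ul\BU_q^-\to{}_{\Bbbk}\BV_q$.

Let ${}_R\BU_q$ be the $R$-algebra generated by the $e_i,f_i,K_i^{\pm1}$. Multiplication
gives an isomorphism
\[
{}_R\BU_q^-\otimes_RR[K_i^{\pm1}]\otimes_R{}_R\BU_q^+\simeq{}_R\BU_q .
\]
Indeed, it is surjective by the relations displayed in 1.1. It is injective by the
triangular decomposition over $\BQ(q)$, the three factors being free over the discrete
valuation ring $R$. Hence ${}_R\BU_q^-$ has a $\s$-stable complement in ${}_R\BU_q$, and
${}_{\Bbbk}\BV_q$ embeds in
\[
\wh\BV_q=({}_R\BU_q)^{\s}/N({}_R\BU_q).
\]
Both $\Omega$ and $\wt T_{\eta}^{\pm1}$ act on $\wh\BV_q$.

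The analogous decomposition shows that ${}_R\ul\BU_q$ is presented by its three factors
and the relations displayed in 1.1. Define $\Phi$ on ${}_R\ul\BU_q^+$ as
$\Omega\Phi\Omega$, and put $\Phi(\ul K_{\eta})=\wt K_{\eta}$. The only relation which
is not evident is the one between $\wt e_{\eta}$ and $\wt f_{\eta}$. By (2.2.2) and
(2.2.1),
\[
\wt e_{\eta}\wt f_{\eta}
=\prod_{i\in\eta}\Bigl(f_ie_i+\frac{K_i}{q-q\iv}-\frac{K_i\iv}{q-q\iv}\Bigr)
\equiv\wt f_{\eta}\wt e_{\eta}
+\frac{\wt K_{\eta}-\wt K_{\eta}\iv}{q_{\eta}-q_{\eta}\iv}.
\]
So we have a homomorphism $\Phi:{}_R\ul\BU_q\to\wh\BV_q$ commuting with $\Omega$.

\para{4.2.}
We recall why the second formula in (1.2.1) extends to products. Fix $i\in I$. For
homogeneous $x\in\BU_q^-$ put $n(x)=-(\a_i,|x|)$, and let $D(x)=xf_i-q^{n(x)}f_ix$ be the
usual adjoint action. Induction on $m$ shows that $D^{(m)}=D^m/[m]^!_q$ satisfies
\begin{align*}
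D^{(m)}(x)&=\sum_{a+b=m}(-1)^aq^{a(n(x)-m+1)}f_i^{(a)}xf_i^{(b)},\\
D^{(m)}(xy)&=\sum_{s+t=m}q^{s(n(y)-t)}D^{(s)}(x)D^{(t)}(y).
\end{align*}
For $y=f_j$ with $j\ne i$, the first formula, (1.2.1) and the Serre relation give
\[
D^{(n(y))}(y)=T_i(y),\qquad D^{(m)}(y)=0\quad(m>n(y)).
\]
By the second formula these two properties are inherited by products. Thus, for any
product $y$ of generators $f_j$ with $j\ne i$,
\begin{equation*}
\tag{4.2.1}
T_i(y)=\sum_{a+b=n(y)}(-q)^af_i^{(a)}yf_i^{(b)}.
\end{equation*}

\para{4.3.}
We now show that
\begin{equation*}
\tag{4.3.1}
\Phi\,\ul T_{\eta}^{\pm1}=\wt T_{\eta}^{\pm1}\,\Phi .
\end{equation*}
It is enough to treat the exponent $+1$, and to check it on generators. On the
$\ul K_{\eta'}$ it holds because $w_{\eta}$ acts as $\ul s_{\eta}$. Thanks to $\Omega$,
only the $\ul f_{\eta'}$ remain. For $\eta'=\eta$ we have
\[
\wt T_{\eta}(\wt f_{\eta})=\prod_{i\in\eta}(-K_i\iv e_i)
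\equiv-\wt K_{\eta}\iv\wt e_{\eta}.
\]
For $\eta'\ne\eta$, put $n=-a_{\eta\eta'}$ and apply (4.2.1) to $y=\wt f_{\eta'}$, for
each $i\in\eta$ in turn. This gives
\begin{align*}
\wt T_{\eta}(\wt f_{\eta'})
&=\sum_{(a_i)\in\{0,\dots,n\}^{\eta}}
\Bigl(\prod_{i\in\eta}(-q)^{a_i}f_i^{(a_i)}\Bigr)\wt f_{\eta'}
\Bigl(\prod_{i\in\eta}f_i^{(n-a_i)}\Bigr)\\
&\equiv\sum_{a+b=n}(-q_{\eta})^a\wt f_{\eta}^{(a)}\wt f_{\eta'}\wt f_{\eta}^{(b)},
\end{align*}
since the $\s$-fixed families $(a_i)$ are the constant ones. In both cases the result is
$\Phi(\ul T_{\eta}(\ul f_{\eta'}))$, by (1.2.1). This proves (4.3.1).

By (2.4.1) and (4.3.1), the formula of Proposition 2.6 holds in $\wh\BV_q$, hence in its
subalgebra ${}_{\Bbbk}\BV_q$. \qed

\end{document}
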